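\documentclass{siamltex}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[top=3cm, bottom=3cm, left=3.5cm, right=3.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\spt}{\operatorname{supp}}
\newcommand{\esup}{\operatorname*{ess\,sup}}

\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}

\begin{document}

\title{A short proof of well-posedness for parabolic equations in domains with topological transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study linear parabolic problems with zero Dirichlet data in a moving domain $\{x\,|\,\phi(x,t)<0\}$ that may change its topology. Olshanskii and Reusken proved that the natural space--time weak formulation is well posed for most nondegenerate transitions in two and three dimensions, by analyzing the Morse normal forms case by case. We give a short, self-contained proof of their theorem. It rests on the identity $\la u_t,u\ra=0$ for functions with zero initial and final values, which we obtain from a shifted mollifier away from the critical points and a parabolic cut-off around them. The type of a critical point plays no role. The proof applies in every dimension to any $C^1$ level set function with finitely many critical points on its zero level. In particular, it covers the creation and vanishing of holes in two dimensions and of voids in three dimensions, which had been left open.
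\end{abstract}

\section{Introduction}\label{s:intro}

When a droplet pinches off, two cells fuse, or a cavity opens in a solid, the region occupied by the material changes its topology. Diffusion in such a region is governed by a parabolic equation on a space--time domain that cannot be straightened, slice by slice, to a cylinder. This paper concerns the existence, uniqueness and stability of weak solutions in this situation.

The variational theory for non-cylindrical domains goes back to Lions~\cite{Lions57}; later contributions include~\cite{BHL,Savare,AES}. Existence requires little of the domain. For instance, the topology of the time slices is unrestricted in the existence results of~\cite{CNO,BDSS,SSSS}. Uniqueness and continuity in time are more delicate, because they rely on integration by parts in time. In~\cite{CNO} this is justified when nearby slices are bi-Lipschitz images of one another, with a comment on allowing finitely many exceptional times. In~\cite{SSSS} it is justified under a bound on the shrinking speed that rules out the formation of holes.

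The work closest to ours is that of Olshanskii and Reusken~\cite{OR}. They consider the subzero levels of a smooth function with one nondegenerate critical point, introduce the spaces and the weak formulation used below, and prove well-posedness \cite[Theorem~5.3 and Corollary~5.4]{OR}. We know of no other proof of this result. Their main step is the density of smooth functions in the solution space $W$. To reach it, they classify the critical points by a parameter-dependent Morse lemma, and derive uniform trace inequalities and Hardy-type estimates for the individual normal forms. They then use the Banach--Saks theorem and the theory for cylindrical domains. The estimates do not cover holes in two dimensions or voids in three dimensions, and these transitions are excluded.

Our proof needs neither the density result nor any description of the domain near the critical point. We show directly that $\la u_t,u\ra=0$ if $u\in W$ has zero initial and final values. If $u$ vanishes near the critical points, this follows by testing with a mollification of $u$ that is shifted into the domain in a \emph{spatial} direction. That special case already shows that every $u\in W$ is bounded in time with values in $L^2$, and this bound makes a single point removable. The identity gives uniqueness, and existence follows from the Riesz representation theorem. The density of smooth functions in $W$ comes out as a by-product.

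The individual tools are classical. Shifted mollifiers are a standard device for approximating Sobolev functions up to the boundary \cite[Section~5.3.3]{Evans}, and were used for energy equalities in fixed domains in~\cite{CLWX}. Our error estimate for them is in the spirit of Friedrichs' commutator lemma~\cite{Friedrichs}. Cutting out a small singular set is the usual method for removable singularities, and we use it much as Leslie and Shvydkoy~\cite{LS} do for the Navier--Stokes energy equality. The existence argument is due to Lions~\cite{Lions57,Lions61}, and the exponential weight in time is used as in~\cite{OR}. Our contribution is to combine these tools so that the geometry of the transition drops out.

Section~\ref{s:domain} states the assumption on the domain and the one geometric fact that we need. Section~\ref{s:model} sets up the function spaces. The identity $\la u_t,u\ra=0$ is proved in Section~\ref{s:W}, and well-posedness, Theorem~\ref{main}, in Section~\ref{s:wellP}.

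Throughout, $(\cdot,\cdot)_\omega$ and $\|\cdot\|_\omega$ are the inner product and norm of $L^2(\omega)$, and the subscript is dropped for $\omega=\R^d$. The gradient $\nabla$ acts on the space variables only.

\section{Domain evolution}\label{s:domain}

Let $d\ge1$, $S=\R^d\times[t_0,T]$ and $\phi\in C^1(S)$. Define
\[
\Omega(t)=\{\,x\in\R^d\,|\,\phi(x,t)<0\,\},\qquad
\cQ=\{\,(x,t)\,|\,t_0<t<T,\ x\in\Omega(t)\,\},
\]
and let
\[
\Sigma=\{\,(x,t)\in S\,|\,\phi(x,t)=0,\ \nabla\phi(x,t)=0\,\}
\]
be the set of \emph{critical points}. The following is assumed in all results below.

\begin{assumption}\label{ass}\rm
The set $\cQ$ is bounded and the set $\Sigma$ is finite.
\end{assumption}
\smallskip

Critical points may lie at $t=t_0$ or $t=T$, and slices $\Omega(t)$ may be empty. The setting of~\cite{OR} is the special case in which $d\in\{2,3\}$, $\phi$ is smooth, and $\Sigma$ is a single point, at which $\phi_t\ne0$ and $\nabla^2\phi$ is invertible and not negative definite.

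Near a point that is not critical, a spatial shift moves the domain into itself with room to spare.

\begin{lemma}\label{L:shift}
For every $p\in\overline\cQ\setminus\Sigma$ there are an open ball $U\subset\R^{d+1}$ centered at $p$, a vector $\be\in\R^d$ and $\eps_0>0$ with the following property. If $y\in\overline\cQ\cap U$, $z\in\R^{d+1}$, $|z|\le1$, $0<\eps<\eps_0$, and the point $y'=y+\eps(\be,0)+\eps z$ lies in $S$, then $\phi(y')<0$.
\end{lemma}
\begin{proof}
If $\phi(p)<0$, take $\be=0$ and use continuity. Otherwise $\phi(p)=0$ and $\nabla\phi(p)\neq0$. For $\be=-\lambda\nabla\phi(p)$ with $\lambda$ large, the inequality $\be\cdot\nabla\phi+|\nabla_{(x,t)}\phi|<0$ holds at $p$, and hence in a neighborhood of $p$ in $S$. If $U$ and $\eps_0$ are small, the segment from $y$ to $y'$ lies in this neighborhood, since $S$ is convex. Thus $\phi$ strictly decreases along it, and $\phi(y')<\phi(y)\le0$.
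\end{proof}

\section{Model problem and function spaces}\label{s:model}

The model problem is
\begin{equation}\label{heat}
u_t-\Delta u=f\ \text{ in }\cQ,\qquad u=0\ \text{ on }\partial\Omega(t),\qquad u(t_0)=u_0\ \text{ in }\Omega(t_0).
\end{equation}
We now give a meaning to each of these three conditions.

\subsection{Function spaces}
Functions on $\cQ$ are extended by zero to $\R^{d+1}$, and $H^1_0(\Omega(t))$ is the closure of $C_c^\infty(\Omega(t))$ in $H^1(\R^d)$. The test space is
\[
H_0=\{\,u\in L^2(t_0,T;H^1(\R^d))\,|\,u(t)\in H^1_0(\Omega(t))\text{ for a.e. }t\,\},
\]
with the inner product $(u,v)_H=(u,v)_\cQ+(\nabla u,\nabla v)_\cQ$. It is a Hilbert space, because a convergent sequence in $L^2(t_0,T;H^1(\R^d))$ has a subsequence that converges in $H^1(\R^d)$ for a.e.\ $t$. Its dual is denoted by $H_0^{-1}$.

\begin{lemma}\label{L:dense}
Every element of $H_0$ is an $H$-limit of functions from $C_c^\infty(\cQ)$.
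\end{lemma}
\begin{proof}
Let $u\in H_0$ be orthogonal to $C_c^\infty(\cQ)$. Almost every $s\in(t_0,T)$ is a Lebesgue point of $t\mapsto u(t)\in H^1(\R^d)$ with $u(s)\in H^1_0(\Omega(s))$. Fix such an $s$ and $\psi\in C_c^\infty(\Omega(s))$. Since $\cQ$ is open, $\eta(t)\psi(x)\in C_c^\infty(\cQ)$ for all smooth $\eta$ supported close to $s$. Hence $(u(t),\psi)_{H^1(\R^d)}=0$ for a.e.\ $t$ near $s$, and therefore for $t=s$. As $\psi$ is arbitrary, $u(s)=0$.
\end{proof}
\smallskip

The solution space $W$ consists of those $u\in H_0$ for which $\xi\mapsto-(u,\xi_t)_\cQ$ is bounded on $C_c^\infty(\cQ)$ in the $H$-norm. By Lemma~\ref{L:dense} this functional has a unique extension $u_t\in H_0^{-1}$, and we set $\|u\|_W^2=\|u\|_H^2+\|u_t\|_{H_0^{-1}}^2$. If $u\in W$ and $\zeta\in C^\infty(\R^{d+1})$, then $\zeta u\in W$ and
\begin{equation}\label{product}
\la(\zeta u)_t,v\ra=\la u_t,\zeta v\ra+(\zeta_tu,v)_\cQ\qquad\text{for all }v\in H_0 .
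\end{equation}
For $v\in C_c^\infty(\cQ)$ this follows from the definition, and it extends by density. In particular,
\begin{equation}\label{square}
\la(\zeta u)_t,\zeta u\ra=\la u_t,\zeta^2u\ra+(\zeta\zeta_t\,u,u)_\cQ .
\end{equation}

\subsection{Initial and final values}
Let $\cD\subset W$ consist of the restrictions of those $\xi\in C_c^\infty(\R^{d+1})$ for which $\phi<0$ on $S\cap\spt\xi$. Such functions vanish near the lateral boundary, but not necessarily at $t=t_0$ or $t=T$. Let $\cD_T\subset\cD$ consist of those that vanish for $t$ near $T$. Define
\[
b(u,\xi)=\la u_t,\xi\ra+(u,\xi_t)_\cQ,\qquad u\in W,\ \xi\in\cD .
\]
For $u\in\cD$ this equals $(u(T),\xi(T))-(u(t_0),\xi(t_0))$. Accordingly, $u\in W$ is said to have the \emph{initial value} $u_0\in L^2(\Omega(t_0))$ if
\begin{equation}\label{init}
b(u,\xi)=-(u_0,\xi(t_0))\qquad\text{for all }\xi\in\cD_T .
\end{equation}
The spaces with zero initial value, and with zero initial and final values, are
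\[
W_0=\{\,u\in W\,|\,b(u,\cdot)=0\text{ on }\cD_T\,\},\qquad
W_{00}=\{\,u\in W\,|\,b(u,\cdot)=0\text{ on }\cD\,\}.
\]
By \eqref{product} we have $b(\zeta u,\xi)=b(u,\zeta\xi)$, and $b(u,\cdot)$ always vanishes on $C_c^\infty(\cQ)$. Therefore
\begin{equation}\label{mult}
\zeta u\in W_{00}\quad\text{if}\quad
\begin{cases}
u\in W_{00},\ \text{or}\\
u\in W_0\text{ and }\zeta=0\text{ for $t$ near $T$},\ \text{or}\\
u\in W\text{ and }\zeta=0\text{ for $t$ near $t_0$ and near $T$}.
\end{cases}
\end{equation}

\begin{remark}\label{R:same}\rm
In the setting of~\cite{OR}, the spaces $H_0$, $W$ and $W_0$ are the ones defined there. In that paper $H_0$ is the kernel of a lateral trace operator, which is extended from $C^\infty(\overline\cQ)$ by continuity in the $H$-norm. Convergence in this norm implies, along a subsequence, convergence in $H^1(\Omega(t))$ for a.e.\ $t$. So the operator is the usual trace on $\partial\Omega(t)$ for a.e.\ $t$, and its kernel is our $H_0$. The definition of $W$ is the same. Proposition~\ref{P:trace} below shows that \eqref{init} is equivalent to $u(t_0)=u_0$ in the sense of traces. If $\Omega(t_0)=\emptyset$, as for an emerging island, then $\cD_T=C_c^\infty(\cQ)$ and $W_0=W$.
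\end{remark}

\section{The energy identity in the solution space $W$}\label{s:W}

We prove that $\la u_t,u\ra=0$ on $W_{00}$ in three steps:
\begin{itemize}
\item[a)] (Lemma~\ref{L:regular}) The identity holds for functions that vanish near $\Sigma$.
\item[b)] (Lemma~\ref{L:bounded}) By a), $\|u(t)\|$ is essentially bounded for every $u\in W$.
\item[c)] (Lemma~\ref{L:energy}) By b), the points of $\Sigma$ are removable.
\end{itemize}
\smallskip

\begin{lemma}\label{L:regular}
If $v\in W_{00}$ and $\Sigma\cap\spt v=\emptyset$, then $\la v_t,v\ra=0$.
\end{lemma}
\begin{proof}
Cover the compact set $\spt v\subset\overline\cQ\setminus\Sigma$ by finitely many balls $U_i$ from Lemma~\ref{L:shift}, and choose $\chi_i\in C_c^\infty(U_i)$ with $\sum_i\chi_i^2=1$ near $\spt v$. Summing \eqref{square} over $\zeta=\chi_i$ gives $\la v_t,v\ra=\sum_i\la(\chi_iv)_t,\chi_iv\ra$, and $\chi_iv\in W_{00}$. We may thus assume that $\spt v$ lies in one ball $U$, with associated vector $\be$.

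Let $\rho$ be an even mollifier supported in the unit ball of $\R^{d+1}$, let $\rho_\eps=\eps^{-d-1}\rho(\cdot/\eps)$, and set
\[
v_\eps=\rho_\eps*v,\qquad \xi_\eps(x,t)=v_\eps(x-\eps\be,t).
\]
By Lemma~\ref{L:shift}, $\xi_\eps\in\cD$ for small $\eps$. Moreover, $\xi_\eps\to v$ in $H_0$ as $\eps\to0$. The kernel $\partial_t\rho_\eps$ is odd, so $\int_{\R^{d+1}}v\,\partial_tv_\eps=0$. Together with $b(v,\xi_\eps)=0$ this gives
\[
\la v_t,\xi_\eps\ra=-\int_{\R^{d+1}}v\,\partial_t\xi_\eps\,dx\,dt
=-\int_{\R^{d+1}}\big(v(x+\eps\be,t)-v(x,t)\big)\,\partial_tv_\eps(x,t)\,dx\,dt .
\]
Since the shift is purely spatial, it follows that
\begin{equation}\label{comm}
|\la v_t,\xi_\eps\ra|\le|\be|\,\|\nabla v\|_\cQ\,\|\eps\,\partial_tv_\eps\|_{\R^{d+1}} .
\end{equation}
Finally, $\partial_t\rho$ has integral zero, so
\[
\eps\,\partial_tv_\eps(y)=\int_{|z|\le1}(\partial_t\rho)(z)\,\big(v(y-\eps z)-v(y)\big)\,dz .
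\]
This tends to zero in $L^2(\R^{d+1})$ by the continuity of translations. Let $\eps\to0$ in \eqref{comm}.
\end{proof}
\smallskip

\begin{lemma}\label{L:bounded}
If $u\in W$, then $\esup_t\|u(t)\|<\infty$.
\end{lemma}
\begin{proof}
The time coordinates of the critical points divide $(t_0,T)$ into finitely many open intervals. Let $J$ be one of them, and let $\zeta=\zeta(t)\in C_c^\infty(J)$ with $0\le\zeta\le1$. By \eqref{mult}, Lemma~\ref{L:regular} applies to $\zeta u$, and \eqref{square} yields
\[
\Big|\int_J(\zeta^2)'\,\|u(t)\|^2\,dt\Big|=2\,|\la u_t,\zeta^2u\ra|\le2\|u_t\|_{H_0^{-1}}\|u\|_H\le\|u\|_W^2 .
\]
Let $s_1<s_2$ in $J$ be Lebesgue points of $\|u(t)\|^2$. Take $\zeta=1$ on $[s_1,s_2]$, $\zeta=0$ outside $[s_1-\delta,s_2+\delta]$ and $|\zeta'|\le2/\delta$. As $\delta\to0$ we obtain $\big|\|u(s_1)\|^2-\|u(s_2)\|^2\big|\le\|u\|_W^2$. Hence $\|u(t)\|$ is essentially bounded on $J$.
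\end{proof}
\smallskip

\begin{lemma}\label{L:energy}
If $u\in W_{00}$, then $\la u_t,u\ra=0$.
\end{lemma}
\begin{proof}
Let $P_r$ be the union of the cylinders $\{|x-x_c|<r,\ |t-t_c|<r^2\}$ over $(x_c,t_c)\in\Sigma$. We first show that
\begin{equation}\label{small}
r^{-2}\|u\|_{P_r}^2\to0\qquad\text{as }r\to0 .
\end{equation}
For $w\in H^1(\R^d)$, integrating $\partial_1(w^2)=2w\,\partial_1w$ shows that the integral of $w^2$ over any hyperplane $\{x_1=\text{const}\}$ is at most $2\|w\|\|\nabla w\|$. Its integral over a ball of radius $r$ is therefore at most $4r\|w\|\|\nabla w\|$. With $M=\esup_t\|u(t)\|$, which is finite by Lemma~\ref{L:bounded}, one cylinder contributes to $r^{-2}\|u\|_{P_r}^2$ at most
\[
\frac{4M}{r}\int_{|t-t_c|<r^2}\|\nabla u(t)\|\,dt\le4\sqrt2\,M\Big(\int_{|t-t_c|<r^2}\|\nabla u(t)\|^2\,dt\Big)^{1/2}.
\]
This tends to zero, which proves \eqref{small}.

Take a smooth $\theta:\R^{d+1}\to[0,1]$ that vanishes near the origin and equals one outside $\{|x|<1,\ |t|<1\}$, and set
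\[
\theta_r(x,t)=\prod_{(x_c,t_c)\in\Sigma}\theta\Big(\frac{x-x_c}{r},\frac{t-t_c}{r^2}\Big).
\]
Then $\theta_r=1$ outside $P_r$, $|\nabla\theta_r|\le Cr^{-1}$ and $|\partial_t\theta_r|\le Cr^{-2}$. Lemma~\ref{L:regular} applies to $\theta_ru$, so \eqref{square} gives
\[
|\la u_t,\theta_r^2u\ra|=|(\theta_r\,\partial_t\theta_r\,u,u)_\cQ|\le Cr^{-2}\|u\|_{P_r}^2 .
\]
Furthermore,
\[
\|u-\theta_r^2u\|_H\le\|\nabla u\|_{P_r}+(1+2Cr^{-1})\|u\|_{P_r}.
\]
By \eqref{small}, and because the measure of $P_r$ tends to zero, both right-hand sides vanish as $r\to0$. Hence $\la u_t,u\ra=0$.
\end{proof}
\smallskip

\begin{remark}\rm
The obstruction described in \cite[Remark~4.1]{OR} for holes does not arise here. The cut-off in that paper has to be controlled on all of $H_0$. Ours is applied only to elements of $W$, for which Lemma~\ref{L:bounded} is available.
\end{remark}
\smallskip

Lemma~\ref{L:energy} also yields the density and trace results of \cite[Lemmas~4.6 and~4.7]{OR}. They show that the initial value \eqref{init} is attained strongly, but they are not used in Section~\ref{s:wellP}. The short proof is in Appendix~\ref{App}.

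\begin{proposition}\label{P:trace}
The space $\cD$ is dense in $W$, and $W$ embeds continuously in $C([t_0,T];L^2(\R^d))$, with $u(t)=0$ outside $\Omega(t)$. For all $u,v\in W$,
\begin{equation}\label{parts}
\la u_t,v\ra+\la v_t,u\ra=(u(T),v(T))-(u(t_0),v(t_0)).
\end{equation}
Condition \eqref{init} holds if and only if $u(t_0)=u_0$.
\end{proposition}

\section{Well-posedness}\label{s:wellP}

As in~\cite{OR}, let $a$ be a bilinear form on $H_0\times H_0$ with $|a(u,v)|\le\Gamma_a\|u\|_H\|v\|_H$. Assume that there is $c_1\ge0$ such that, for each positive $g\in C([t_0,T])$ and some $c_0=c_0(g)>0$,
\begin{equation}\label{Garding}
a(u,gu)\ge c_0\|u\|_H^2-c_1(u,gu)_\cQ\qquad\text{for all }u\in H_0 .
\end{equation}
Given $f\in H_0^{-1}$ and $u_0\in L^2(\Omega(t_0))$, we seek $u\in W$ with initial value $u_0$ such that
\begin{equation}\label{weak}
\la u_t,v\ra+a(u,v)=\la f,v\ra\qquad\text{for all }v\in H_0 .
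\end{equation}
We use \eqref{Garding} only for $g(t)=\exp(-2c_1(t-t_0))$. From now on $g$ is this function and $c_0=c_0(g)$. Note that $0<g\le1$ on $[t_0,T]$.

The first lemma below gives uniqueness and the second gives existence.

\begin{lemma}\label{L:unique}
Every $u\in W_0$ satisfies $\la u_t,gu\ra+a(u,gu)\ge c_0\|u\|_H^2$.
\end{lemma}
\begin{proof}
Let $\kappa_n:\R\to[0,1]$ be smooth nonincreasing functions that vanish near $T$ and converge to one on $[t_0,T)$. For $\zeta_n=\kappa_n\sqrt g$ we have $\zeta_n'\le-c_1\zeta_n$, and $\zeta_nu\in W_{00}$ by \eqref{mult}. Lemma~\ref{L:energy} and \eqref{square} give
\[
\la u_t,\zeta_n^2u\ra=-(\zeta_n\zeta_n'\,u,u)_\cQ\ge c_1(u,\zeta_n^2u)_\cQ .
\]
By dominated convergence $\zeta_n^2u\to gu$ in $H_0$, so $\la u_t,gu\ra\ge c_1(u,gu)_\cQ$. Now add \eqref{Garding}.
\end{proof}
\smallskip

\begin{lemma}\label{L:exist}
There is a solution $u\in W$ of \eqref{weak} with initial value $u_0$ such that
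\[
\|u\|_H\le K:=c_0^{-1}\|f\|_{H_0^{-1}}+(2/c_0)^{1/2}\|u_0\|_{\Omega(t_0)} .
\]
\end{lemma}
\begin{proof}
We follow Lions~\cite{Lions57,Lions61}. For $\xi\in\cD_T$ define $R\xi\in H_0$ by
\[
(v,R\xi)_H=-(v,\xi_t)_\cQ+a(v,\xi)\qquad\text{for all }v\in H_0 .
\]
Put $\psi=\xi/g$. Integration by parts for smooth functions gives $-(\psi,\xi_t)_\cQ=\frac12\|\xi(t_0)\|^2+c_1(\psi,g\psi)_\cQ$. Hence, by \eqref{Garding},
\[
\tfrac12\|\xi(t_0)\|^2+c_0\|\psi\|_H^2\le(\psi,R\xi)_H\le\|\psi\|_H\|R\xi\|_H .
\]
It follows that $\|\xi\|_H\le\|\psi\|_H\le c_0^{-1}\|R\xi\|_H$ and $\|\xi(t_0)\|^2\le2c_0^{-1}\|R\xi\|_H^2$. Thus $R\xi\mapsto\la f,\xi\ra+(u_0,\xi(t_0))$ is a well-defined linear functional of norm at most $K$ on the range of $R$. The Riesz theorem, applied in the closure of this range, provides $u\in H_0$ with $\|u\|_H\le K$ and
\begin{equation}\label{veryweak}
-(u,\xi_t)_\cQ+a(u,\xi)=\la f,\xi\ra+(u_0,\xi(t_0))\qquad\text{for all }\xi\in\cD_T .
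\end{equation}
Taking $\xi\in C_c^\infty(\cQ)$ shows that $u\in W$ and $u_t=f-a(u,\cdot)$, which is \eqref{weak}. Subtracting \eqref{veryweak} from \eqref{weak} with $v=\xi$ gives \eqref{init}.
\end{proof}
\smallskip

\begin{theorem}\label{main}
Let Assumption~\ref{ass} hold. For all $f\in H_0^{-1}$ and $u_0\in L^2(\Omega(t_0))$, problem \eqref{weak} has exactly one solution $u\in W$ with initial value $u_0$, and
\begin{equation}\label{apriori}
\|u\|_W\le\Big(1+\frac{1+\Gamma_a}{c_0}\Big)\|f\|_{H_0^{-1}}+(1+\Gamma_a)\Big(\frac2{c_0}\Big)^{1/2}\|u_0\|_{\Omega(t_0)} .
\end{equation}
\end{theorem}
\begin{proof}
Lemma~\ref{L:exist} provides a solution. It satisfies \eqref{apriori}, because \eqref{weak} implies $\|u_t\|_{H_0^{-1}}\le\|f\|_{H_0^{-1}}+\Gamma_a\|u\|_H$. The difference $w$ of two solutions lies in $W_0$ and satisfies $\la w_t,gw\ra+a(w,gw)=0$. By Lemma~\ref{L:unique}, $w=0$.
\end{proof}
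\smallskip

For $u_0=0$ this contains \cite[Theorem~5.3]{OR}. The estimate there is written as $\|u\|_W\le c_s^{-1}\|f\|_{H_0^{-1}}$, where $c_s$ is an inf-sup constant of the form $\la u_t,v\ra+a(u,v)$ on $W_0\times H_0$. This estimate is equivalent to the inf-sup inequality, as one sees by taking $f=u_t+a(u,\cdot)$. By \eqref{apriori}, both hold with $c_s=c_0/(1+c_0+\Gamma_a)$.

The form $a(u,v)=(\nabla u,\nabla v)_\cQ$ satisfies \eqref{Garding} with $c_1=1$ and $c_0=\min g$. We therefore also recover \cite[Corollary~5.4]{OR}.

\begin{corollary}\label{C:heat}
Under Assumption~\ref{ass}, the heat equation \eqref{heat} with data $f\in H_0^{-1}$ and $u_0\in L^2(\Omega(t_0))$ has exactly one weak solution $u\in W$. It satisfies $\|u\|_W\le C(\|f\|_{H_0^{-1}}+\|u_0\|_{\Omega(t_0)})$, where $C$ depends only on $T-t_0$.
\end{corollary}
\smallskip

\begin{remark}\rm
Some restriction on $\Sigma$ is necessary. For $\phi=\max\{t,0\}^2(|x|^2-1)$ and $[t_0,T]=[-1,1]$ we have $\cQ=\{|x|<1\}\times(0,1)$ and $\Omega(t_0)=\emptyset$. If $\psi$ is a Dirichlet eigenfunction of $-\Delta$ in the unit ball with eigenvalue $\lambda$, then $\exp(-\lambda t)\psi(x)$ is a nonzero weak solution of \eqref{heat} with zero data.
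\end{remark}

\appendix

\section{Proof of Proposition~\ref{P:trace}}\label{App}

Polarizing Lemma~\ref{L:energy} gives $\la w_t,v\ra+\la v_t,w\ra=0$ for $v,w\in W_{00}$. By \eqref{product}, this means that
\begin{equation}\label{polar}
\la w_t,\eta u\ra+\la u_t,\eta w\ra=-(\eta'u,w)_\cQ
\end{equation}
for $w\in W_{00}$, $u\in W$ and any smooth $\eta=\eta(t)$ with $\eta u\in W_{00}$. Take $u=w$ and let $\eta$ approach the indicator function of $\{t<s\}$. We get $\|w(s)\|^2=2\la w_t,\mathbf 1_{\{t<s\}}w\ra$ for a.e.\ $s$. The right-hand side is continuous in $s$, and it vanishes at $s=t_0$ and, by Lemma~\ref{L:energy}, at $s=T$. Thus, with $I_\delta=(t_0,t_0+\delta)\cup(T-\delta,T)$,
\begin{equation}\label{ends}
\esup_{t\in I_\delta}\|w(t)\|\to0\quad\text{as }\delta\to0,\qquad\text{for every }w\in W_{00}.
\end{equation}

\smallskip\noindent\textbf{Density.}
We argue by duality. Let $\ell$ be a bounded functional on $W$ that vanishes on $\cD$. The map $u\mapsto(u,u_t)$ embeds $W$ isometrically in $H_0\times H_0^{-1}$, so $\ell(u)=\la h,u\ra+\la u_t,w\ra$ for some $h\in H_0^{-1}$ and $w\in H_0$. The condition $\la h,\xi\ra+(w,\xi_t)_\cQ=0$ for all $\xi\in\cD$ says that $w\in W_{00}$ and $w_t=h$.

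Given $u\in W$, use \eqref{polar} with $\eta\in C_c^\infty(t_0,T)$ such that $0\le\eta\le1$, $\eta=1$ on $[t_0+\delta,T-\delta]$ and $|\eta'|\le2/\delta$. This is admissible by \eqref{mult}. As $\delta\to0$, the left-hand side tends to $\ell(u)$. The right-hand side is bounded in modulus by $4\esup_{I_\delta}\|u(t)\|\|w(t)\|$, which tends to zero by Lemma~\ref{L:bounded} and \eqref{ends}. Hence $\ell=0$, and $\cD$ is dense in $W$.

\smallskip\noindent\textbf{Traces.}
For $\xi\in\cD$ and $t_0\le s_1<s_2\le T$ we have
\[
\big|\|\xi(s_2)\|^2-\|\xi(s_1)\|^2\big|=2\,|\la\xi_t,\mathbf 1_{\{s_1<t<s_2\}}\xi\ra|\le\|\xi\|_W^2 .
\]
Averaging over one of the two times gives $\max_t\|\xi(t)\|^2\le\big(1+(T-t_0)^{-1}\big)\|\xi\|_W^2$. By density, the embedding, the vanishing of $u(t)$ outside $\Omega(t)$ and formula \eqref{parts} carry over from $\cD$ to $W$. In particular, $b(u,\xi)=-(u(t_0),\xi(t_0))$ for $u\in W$ and $\xi\in\cD_T$. Since $\xi(t_0)$ ranges over all of $C_c^\infty(\Omega(t_0))$, condition \eqref{init} is equivalent to $u(t_0)=u_0$. This completes the proof.

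\end{document}
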